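\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{Sobolev spaces and exact Korevaar-Schoen asymptotics\\ on the Vicsek fractal and on geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin and Chen showed that on the Vicsek fractal the Korevaar-Schoen energy, the discrete $p$-energy and the $p$-energy along cables are comparable. We prove this on every separable geodesic space whose measure is doubling on average along geodesics, with no tree structure and no self-similarity. We then refine the comparison into an asymptotic identity. On the Vicsek fractal, the Korevaar-Schoen energy is asymptotic to the cable energy times a log-periodic function which is constant on no interval. Hence the two seminorms are exactly proportional, and the Korevaar-Schoen limit exists only for constant functions. The limit also fails to exist on the Sierpi\'nski gasket with its geodesic distance and on the Sierpi\'nski carpet with the maximum norm. It does exist on the Brownian continuum random tree.
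\end{abstract}

\tableofcontents

\section{Introduction}

On many fractals the reference measure does not see the rectifiable curves, and the upper gradient theory of \cite{HKST} degenerates. A substitute, which goes back to Korevaar and Schoen \cite{KoS}, is to study the behavior as $r\to0$ of
\[
E_p(f,r)=\int\fint_{B(x,r)}|f(y)-f(x)|^p\,d\mu(y)\,d\mu(x).
\]
Baudoin and Chen \cite[Theorem 2.9]{BC} identified the resulting Sobolev space on the Vicsek set. Let $d_h$ be the Hausdorff dimension, $\nu$ the length measure on the skeleton $\cS$, and $\alpha_p=1+(d_h-1)/p$. They proved that for $p>1$
\begin{equation}\label{BC}
\limsup_{r\to0}r^{-p\alpha_p}E_p(f,r)\simeq\int_{\cS}|\partial f|^p\,d\nu,
\end{equation}
and that the right side is the limit of the discrete $p$-energies.

This has since been extended to scale-irregular Vicsek sets by Chen, Gao, Yu and Zhang \cite{CGYZ}, to uniform local trees with uniform volume growth by Baudoin, Chen and Yang \cite{BCY}, and to Ahlfors regular snowtrees by Chrontsios-Garitsis and Vellis \cite{CV}. In these works small balls contain no loop, the measure is doubling at small scales, and the conclusion is an equivalence of seminorms. The Korevaar-Schoen and discrete energies are also known to be comparable on the Sierpi\'nski gasket \cite{Bau} and carpet \cite{MS}, at a smaller exponent. Under such comparisons, Kajino and Shimizu \cite{KS} construct limits of the Korevaar-Schoen energies along subsequences.

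Our first goal is to remove the geometric assumptions from \eqref{BC}. Theorem \ref{carac} gives the equivalence of the three approaches on any separable geodesic space, provided the measure is doubling on average along geodesics. This covers all doubling geodesic spaces, among them nested fractals with loops at every scale and spaces containing cubes. It also covers the Brownian continuum random tree, which is not doubling. For doubling measures we treat $p=1$ as well. The hypothesis on the measure cannot be dropped (Example \ref{atoms}). At exponents below $\alpha_p$ the description by cables fails as soon as the usual cutoff functions exist (Proposition \ref{sharp}).

The second goal is to replace $\simeq$ by an identity. Theorem \ref{asymp} states, with no doubling assumption at all, that the Korevaar-Schoen energy at scale $r$ equals $\int w_r|\partial f|^pd\nu+o(1)$, for an explicit weight $w_r$ independent of $f$. On the Vicsek set we obtain, for all $1\le p<\infty$,
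\[
r^{-p\alpha_p}E_p(f,r)=\Theta_p(r)\int_{\cS}|\partial f|^p\,d\nu+o(1),\qquad \Theta_p(3r)=\Theta_p(r),
\]
where $\Theta_p$ is continuous and constant on no interval (Theorem \ref{vicsek}). So \eqref{BC} is an equality up to the factor $\max\Theta_p$, and its $\limsup$ is not a limit for any non-constant Sobolev function. On the continuum random tree, in contrast, the limit exists (Theorem \ref{crt}).

The oscillation comes from the fact that the distance between two random points has a singular law. The same mechanism rules out the limit on the gasket with its geodesic distance and on the carpet with the maximum norm (Theorem \ref{osc}). Oscillations had been found by Alonso Ruiz and Baudoin \cite{AB} for $p=1$ and indicator functions of unions of cells of nested fractals; we know of no earlier result for $p>1$. Our argument does not apply to Euclidean balls, and we leave that case open.

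The weak gradient we use is that of \cite{AEW,BC}, and the upper bound in Theorem \ref{carac} follows the Fubini argument used for trees in \cite{CV}. The lower bounds in \cite{BCY,CV} rest on partitions of unity of controlled energy, which need not exist in our setting. We average along one geodesic at a time instead.

\paragraph{Notations:}
\begin{enumerate}
\item The letters $c,C$ stand for positive constants whose value is unimportant, and $\simeq$ means that the ratio of the two sides lies between two such constants.
\item Balls are closed, and $B(U,\rho)=\{x: d(x,U)\le\rho\}$ for a set $U$.
\item The symbol $\fint$ denotes an average.
\end{enumerate}

\section{Preliminaries and notations}

\subsection{Skeletons and the length measure}

Let $(X,d)$ be a separable geodesic metric space with more than one point, and let $\nu$ be its one-dimensional Hausdorff measure. We write $[x,y]$ for any geodesic from $x$ to $y$.

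\begin{defn}
A \emph{skeleton} is a sequence of geodesic segments $\gamma_1,\gamma_2,\dots$, with union $\cS$, such that any two points $x,y$ of some dense subset of $X$ are joined by a path in $\cS$ of length at most $Cd(x,y)$.
\end{defn}

For instance, one may join all pairs of points of a countable dense set. We fix a skeleton. Since $\gamma_j\setminus\bigcup_{i<j}\gamma_i$ is relatively open in $\gamma_j$, the set $\cS$ is the disjoint union of a countable set and of countably many open geodesic intervals, called \emph{edges}. An \emph{arc} is a non-degenerate compact subinterval of an edge.

We identify each geodesic segment $I$ with a real interval. We let $\pi_I(x)$ be the smallest of the points of $I$ nearest to $x$; this function is lower semicontinuous, hence Borel. For an edge $e$ we write $\pi_e=\pi_{\bar e}$.

\begin{defn}
For $1\le p<\infty$, $W^{1,p}(X)$ is the space of $f\in C(X)$ which are absolutely continuous on every arc and whose derivative $\partial f$ along the edges satisfies
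\[
\cE_p(f):=\int_{\cS}|\partial f|^p\,d\nu<\infty .
\]
We set $\partial f=0$ off $\cS$ and $\Gamma_f=|\partial f|^p\nu$. For the other continuous functions, $\cE_p(f)=+\infty$.
\end{defn}

The Vicsek set $K$ is the attractor of the five homotheties of ratio $1/3$ centered at the corners and at the center of a square with diagonals of length $2$. It carries the geodesic distance and the uniform probability measure $\mu$, and $d_h=\log5/\log3$. The images of $K$ under $n$-fold compositions of the homotheties are the \emph{$n$-cells}. The images of the four half-diagonals are the \emph{$n$-cables}, of length $3^{-n}$. The cables form a skeleton, and $W^{1,p}(K)$ is the space of functions with a weak gradient in $L^p(\cS,\nu)$ considered in \cite{BC}.

\subsection{Korevaar-Schoen energies and discrete $p$-energies}

For $0<r<r_0$, let $\mu_r$ be a Borel measure which is finite on balls and positive on balls of radius $r/4$. Let $k_r$ be a Borel kernel such that, for a constant $A\ge1$,
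\begin{equation}\label{kernel}
\frac1A\,\frac{\one_{d(x,y)\le r}}{\mu_r(B(x,10r))^2}\le k_r(x,y)\le A\,\frac{\one_{d(x,y)\le r}}{\mu_r(B(x,10r))^2}.
\end{equation}
We put $\kappa_r=k_r\,\mu_r\otimes\mu_r$ and
\[
J_r(f;U)=r^{1-p}\int_{U\times X}|f(x)-f(y)|^p\,d\kappa_r(x,y),\qquad J_r(f)=J_r(f;X).
\]
There are three main examples.
\begin{itemize}
\item $\mu_r=\mu$ is doubling and $k_r=\one_{d\le r}\,\mu(B(x,r))^{-2}$. If $\mu$ is $d_h$-Ahlfors regular we take instead $k_r=\one_{d\le r}\,r^{-d_h}\mu(B(x,r))^{-1}$, and then $J_r(f)=r^{-p\alpha_p}E_p(f,r)$.
\item $X$ is doubling, $\mu_r$ is the counting measure of a maximal $r/4$-separated set, and $k_r=\one_{d\le r}$. Then $J_r$ is the rescaled $p$-energy of a graph approximating $X$.
\item $\mu_r=\mu$ is any measure which is positive and finite on balls, and $A=1$.
\end{itemize}
If $x\in B(z,5r)$, then $B(x,10r)$ contains both $B(z,5r)$ and $B(x,r)$. Therefore, in all cases,
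\begin{equation}\label{U}
\kappa_r(B(z,5r)\times X)\le A,\qquad z\in X.
\end{equation}

Let $\theta_r(z)=\mu_r(B(z,11r))/\mu_r(B(z,r/4))$. For $p>1$, our averaged doubling condition asks for a constant $D$ such that
\begin{equation}\label{D}
\limsup_{r\to0}\fint_I\theta_r^{2/(p-1)}\,d\nu\le D\quad\text{for every arc }I.\tag{$D_p$}
\end{equation}
It holds in the first two examples, where $\theta_r$ is bounded.

Finally we use the Riesz form of the discrete energy,
\[
\cR_p(f)=\sup\sum_i\frac{|f(x_i)-f(y_i)|^p}{d(x_i,y_i)^{p-1}},
\]
where the supremum is over finite families of pairwise disjoint geodesics $[x_i,y_i]$, $x_i\ne y_i$.

\subsection{Characterizations of the Sobolev spaces}

\begin{thm}\label{carac}
Let $1<p<\infty$ and assume \eqref{D}. For $f\in C(X)$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\liminf_{r\to0}J_r(f)<\infty$;
\item[(2)] $\cR_p(f)<\infty$;
\item[(3)] $f\in W^{1,p}(X)$.
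\end{enumerate}
More precisely,
\[
A^{-1}\sup_{r}J_r(f)\le\cE_p(f)=\cR_p(f)\le A(2D)^{p-1}\liminf_{r\to0}J_r(f).
\]
\end{thm}

For a point $z$ of an edge $e$, define
\[
w_r(z)=\frac1{2r^p}\int\one_{\{d(x,\bar e)\le r,\ |\pi_e(x)-z|\le r\}}\,|\pi_e(x)-\pi_e(y)|^p\,d\kappa_r(x,y).
\]
In this integral $d(x,z)\le2r$ and $d(y,\bar e)\le 2r$, so $|\pi_e(x)-\pi_e(y)|\le4r$. By \eqref{U}, $0\le w_r\le4^pA$. The next theorem does not assume \eqref{D}.

\begin{thm}\label{asymp}
Let $1\le p<\infty$. For every $f\in W^{1,p}(X)$,
\[
\lim_{r\to0}\left(J_r(f)-\int_{\cS}w_r\,|\partial f|^p\,d\nu\right)=0.
\]
\end{thm}

By weak$^*$ compactness of the weights, every subsequential limit of $J_r$ on $W^{1,p}(X)$ is therefore of the form $\int w|\partial f|^pd\nu$.

\begin{thm}\label{vicsek}
Let $K$ be the Vicsek set and $1\le p<\infty$. There is a continuous function $\Theta_p:(0,\infty)\to(0,\infty)$ with $\Theta_p(3r)=\Theta_p(r)$ such that, for every $f\in W^{1,p}(K)$,
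\[
r^{-p\alpha_p}E_p(f,r)=\Theta_p(r)\,\cE_p(f)+o(1),\qquad r\to0.
\]
The function $r^{p\alpha_p}\Theta_p(r)$ has derivative zero almost everywhere, so $\Theta_p$ is constant on no interval. In particular, if $f$ is not constant,
\[
\liminf_{r\to0}\frac{E_p(f,r)}{r^{p\alpha_p}}=(\min\Theta_p)\,\cE_p(f)<(\max\Theta_p)\,\cE_p(f)=\limsup_{r\to0}\frac{E_p(f,r)}{r^{p\alpha_p}} .
\]
\end{thm}

\section{Weak gradients and Morrey estimates}

The gradient is only defined on the skeleton, but it controls $f$ along every rectifiable path.

\begin{lem}\label{upper gradient}
Let $1\le p<\infty$ and $f\in W^{1,p}(X)$. If $\gamma$ is the image of a rectifiable path from $x$ to $y$, then
\[
|f(x)-f(y)|\le\int_\gamma|\partial f|\,d\nu .
\]
In particular $|f(x)-f(y)|^p\le d(x,y)^{p-1}\,\Gamma_f([x,y])$.
\end{lem}

\begin{proof}
If $u$ is absolutely continuous on an interval and $T$ is a Borel subset of it, the outer Lebesgue measure of $u(T)$ is at most $\int_T|u'|$. Summing over the edges, the outer measure of $f(T)$ is at most $\int_T|\partial f|d\nu$ for every Borel set $T\subset\cS$. If $T$ is connected, then $f(T)$ is an interval, so this integral bounds the oscillation of $f$ on $T$.

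Let $\ell>0$ be the length of the path. Cut it into $n$ pieces of equal length. Replace each division point by a point of the dense set at distance at most $\ell/n$, and join consecutive new points inside $\cS$. This gives a compact connected set $T_n\subset\cS\cap B(\gamma,C\ell/n)$ with $\nu(T_n)\le C\ell$, containing points $x_n\to x$ and $y_n\to y$. By H\"older's inequality,
\[
|f(x_n)-f(y_n)|\le\int_\gamma|\partial f|\,d\nu+(C\ell)^{1-1/p}\,\Gamma_f\big(B(\gamma,C\ell/n)\setminus\gamma\big)^{1/p}.
\]
The last term tends to zero because $\Gamma_f$ is finite and $\gamma$ is compact.
\end{proof}

\begin{cor}\label{riesz}
For $1<p<\infty$ and $f\in C(X)$ we have $\cR_p(f)=\cE_p(f)$, and the supremum defining $\cR_p$ may be restricted to families of arcs. In particular $\cE_p$ does not depend on the skeleton.
\end{cor}

\begin{proof}
Lemma \ref{upper gradient} gives $\cR_p\le\cE_p$. Conversely, a theorem of F.~Riesz \cite{Ri} states that for a continuous function $u$ on a compact interval, the supremum of $\sum|u(b_i)-u(a_i)|^p/(b_i-a_i)^{p-1}$ over finite families of disjoint subintervals equals $\int|u'|^p$ if $u$ is absolutely continuous, and is infinite otherwise. Apply it on finitely many disjoint arcs, and let these exhaust the edges.
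\end{proof}

\begin{cor}\label{upper}
For $1\le p<\infty$, $f\in W^{1,p}(X)$ and every Borel set $U$, we have $J_r(f;U)\le A\,\Gamma_f(B(U,r))$.
\end{cor}

\begin{proof}
By Lemma \ref{upper gradient} and Fubini's theorem,
\[
J_r(f;U)\le\int_{U\times X}\Gamma_f(B(x,r))\,d\kappa_r\le\int_{B(U,r)}\kappa_r(B(z,r)\times X)\,d\Gamma_f(z).
\]
We conclude with \eqref{U}.
\end{proof}

\section{Korevaar-Schoen-Sobolev spaces}

\subsection{Comparison of the energies}

In the next lemma, $L^{2/(p-1)}$ means $L^\infty$ when $p=1$.

\begin{lem}\label{lower}
Let $1\le p<\infty$ and let $\gamma$ be a geodesic from $a$ to $b\neq a$ such that $\|\theta_r\|_{L^{2/(p-1)}(\gamma,\nu)}$ is finite for small $r$. Assume that $f$ is continuous, or else that $\mu_r=\mu$ is doubling, $f\in L^1_{loc}(\mu)$, and $a,b$ are Lebesgue points of $f$. Then, as $r\to0$,
\[
|f(b)-f(a)|^p\le2^{p-1}A\,\|\theta_r\|^2_{L^{2/(p-1)}(\gamma,\nu)}\,J_r(f;B(\gamma,r))+o(1).
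\]
\end{lem}

\begin{proof}
Identify $\gamma$ with $[0,\ell]$. Put $h=r/2$, $B_t=B(\gamma(t),r/4)$ and $F(t)=\fint_{B_t}f\,d\mu_r$. Under either assumption,
\[
m_r:=\frac1h\int_0^{\ell-h}(F(t+h)-F(t))\,dt=\fint_{\ell-h}^{\ell}F-\fint_0^hF\longrightarrow f(b)-f(a).
\]
If $x\in B_t$ and $y\in B_{t+h}$, then $d(x,y)\le r$, and $B(x,10r)$ lies in the balls of radius $11r$ centered at $\gamma(t)$ and at $\gamma(t+h)$. By Jensen's inequality and \eqref{kernel},
\[
|F(t+h)-F(t)|^p\le A\,\theta_r(t)\,\theta_r(t+h)\,G(t),\qquad G(t)=\int_{B_t\times X}|f(x)-f(y)|^pd\kappa_r .
\]
For each $x$, the set $\{t:x\in B_t\}$ has diameter at most $h$. Hence $\int_0^\ell G\le h\,r^{p-1}J_r(f;B(\gamma,r))$. The H\"older and Cauchy-Schwarz inequalities now give
\[
|m_r|^p\le h^{-p}A\,\|\theta_r\|^2_{L^{2/(p-1)}(\gamma,\nu)}\,h\,r^{p-1}J_r(f;B(\gamma,r)),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carac}]
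By Corollaries \ref{riesz} and \ref{upper}, only the last inequality remains. Let $I_i=[a_i,b_i]$, $1\le i\le m$, be disjoint arcs. For small $r$ the sets $B(I_i,r)$ are disjoint, so $\sum_iJ_r(f;B(I_i,r))\le J_r(f)$. By \eqref{D},
\[
\limsup_{r\to0}\|\theta_r\|^2_{L^{2/(p-1)}(I_i,\nu)}\le(D\,\nu(I_i))^{p-1}.
\]
Lemma \ref{lower} therefore yields
\[
\sum_i\frac{|f(b_i)-f(a_i)|^p}{\nu(I_i)^{p-1}}\le A(2D)^{p-1}\liminf_{r\to0}J_r(f),
\]
and we conclude with Corollary \ref{riesz}.
\end{proof}

\subsection{Measurable functions and the case $p=1$}

For a doubling measure, continuity is automatic when $p>1$. When $p=1$, the perimeter of a Borel set $E$ is the number of points of
\[
\partial_\mu E=\supp(\one_E\,\mu)\cap\supp(\one_{X\setminus E}\,\mu).
\]

\begin{prop}
Assume that $\mu_r=\mu$ is doubling and let $f\in L^1_{loc}(\mu)$.
\begin{enumerate}
\item[(1)] If $p>1$ and $\liminf_{r\to0}J_r(f)<\infty$, then $f$ has a representative in $W^{1,p}(X)$.
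\item[(2)] If $p=1$, then, with $\int^*$ denoting the upper integral,
\[
A^{-1}\sup_rJ_r(f)\le\int^*_{\mathbb R}\#\partial_\mu\{f>t\}\,dt\le C\liminf_{r\to0}J_r(f).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\theta_r$ is bounded, Lemma \ref{lower} shows that $f$ is H\"older continuous of order $1-1/p$ on its set of Lebesgue points. This set is dense and has full measure. So $f$ has a continuous representative, to which Theorem \ref{carac} applies.

(2) We have $J_r(f)=\int_{\mathbb R}J_r(\one_{\{f>t\}})\,dt$. By Fatou's lemma it is enough to prove
\[
A^{-1}J_r(\one_E)\le\#\partial_\mu E\le C\liminf_{s\to0}J_s(\one_E).
\]
The two supports defining $\partial_\mu E$ are closed and cover $X$. Hence, for almost every $(x,y)$ with $\one_E(x)\ne\one_E(y)$, the geodesic $[x,y]$ meets $\partial_\mu E$. The first inequality then follows from \eqref{U}.

For the second, take $n$ distinct points of $\partial_\mu E$. Arbitrarily close to each of them there are two Lebesgue points of $\one_E$ with values $0$ and $1$. We thus obtain $n$ disjoint geodesics, and Lemma \ref{lower} gives $n\le C\liminf_{s\to 0} J_s(\one_E)$.
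\end{proof}

\subsection{Exact asymptotics}

The idea is that near an edge, $f$ almost factors through the nearest point projection, because a geodesic to the nearest point does not run along the edge.

\begin{proof}[Proof of Theorem \ref{asymp}]
Fix $\varepsilon>0$. Choose finitely many disjoint arcs $I_i\subset e_i$, where the edges $e_i$ need not be distinct, and constants $c_i$ such that
\[
g=\partial f-\sum_ic_i\one_{I_i}\quad\text{satisfies}\quad\|g\|_{L^p(\nu)}<\varepsilon .
\]
Write $\pi_i=\pi_{e_i}$ and let $Z$ be the set of endpoints of the $I_i$. Take $r$ so small that the $I_i$ are more than $6r$ apart, and set
\[
X_r=X\setminus B(Z,5r),\qquad X_{r,i}=X_r\cap B(I_i,r).
\]
Define $\tau(x,y)=c_i(\pi_i(x)-\pi_i(y))$ if $x\in X_{r,i}$, and $\tau(x,y)=0$ if $x$ lies in no $X_{r,i}$. We claim that for $x\in X_r$ and $d(x,y)\le r$,
\begin{equation}\label{taylor}
|f(x)-f(y)-\tau(x,y)|\le3(4r)^{1-1/p}\Big(\int_{B(x,5r)}|g|^pd\nu\Big)^{1/p}.
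\end{equation}
If $x$ lies in no $X_{r,i}$, then $[x,y]$ misses all the $I_i$. So $\partial f=g$ on it, and \eqref{taylor} follows from Lemma \ref{upper gradient}.

Suppose that $x\in X_{r,i}$ and pick $z\in I_i$ with $d(x,z)\le r$. Then $d(z,Z)>4r$, so $\bar e_i\cap B(z,4r)\subset I_i$. As $d(x,\pi_i(x))\le r$ and $d(y,\pi_i(y))\le2r$, both $\pi_i(x)$ and $\pi_i(y)$ belong to $I_i$. Go from $x$ to $\pi_i(x)$ by a geodesic, then along $I_i$ to $\pi_i(y)$, then to $y$ by a geodesic. Each of these three segments has length at most $4r$ and lies in $B(x,5r)$, which misses the other arcs $I_j$. The first and the third meet $\bar e_i$ only at an endpoint, so $\partial f=g$ almost everywhere on them. On the second,
\[
f(\pi_i(x))-f(\pi_i(y))-\tau(x,y)=\int_{\pi_i(y)}^{\pi_i(x)}g .
\]
Lemma \ref{upper gradient} and H\"older's inequality give \eqref{taylor}.

Let $M_r=r^{1-p}\int|\tau|^pd\kappa_r$. From \eqref{taylor}, Minkowski's inequality, Fubini's theorem and \eqref{U} we get
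\[
\big|J_r(f;X_r)^{1/p}-M_r^{1/p}\big|\le12A^{1/p}\varepsilon .
\]
Moreover $J_r(f;X\setminus X_r)\le A\,\Gamma_f(B(Z,6r))\to0$ by Corollary \ref{upper}.

It remains to compute $M_r$. By Fubini's theorem,
\[
\int_{I_i}w_r\,d\nu=r^{1-p}\int_{B(\bar e_i,r)\times X}\frac{\nu\big(I_i\cap B(\pi_i(x),r)\big)}{2r}\,|\pi_i(x)-\pi_i(y)|^p\,d\kappa_r .
\]
For $x\in X_r\cap B(\bar e_i,r)$, the point $\pi_i(x)$ is more than $4r$ away from $Z$, and it lies in $I_i$ exactly when $x\in X_{r,i}$. So the fraction equals $\one_{X_{r,i}}(x)$. By \eqref{U}, the points $x\notin X_r$ contribute at most $4^pAr\,\#Z$. Hence
\[
M_r=\int w_r|\partial f-g|^pd\nu+O(r).
\]
Since $w_r\le4^pA$, we conclude that
\[
\limsup_{r\to0}\Big|J_r(f)^{1/p}-\Big(\int w_r|\partial f|^pd\nu\Big)^{1/p}\Big|\le16A^{1/p}\varepsilon .
\]
Both quantities are bounded in $r$ and $\varepsilon$ is arbitrary, so the theorem follows.
\end{proof}

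\begin{cor}\label{test}
Let $X$ be a real tree and $\Theta$ a bounded function. Suppose that $J_r(\pi_I)-\Theta(r)\nu(I)\to0$ for all $I$ in a family of segments whose indicators span a dense subspace of $L^1(\cS,\nu)$. Then $J_r(f)-\Theta(r)\cE_p(f)\to0$ for every $f\in W^{1,p}(X)$.
\end{cor}

\begin{proof}
In a tree $\pi_I\in W^{1,p}(X)$ and $|\partial\pi_I|=\one_I$ almost everywhere on $\cS$. By Theorem \ref{asymp}, $\int_I(w_r-\Theta(r))\,d\nu\to0$. The bounded functions $w_r-\Theta(r)$ thus tend to zero weakly$^*$, and we apply Theorem \ref{asymp} to $f$.
\end{proof}

\section{Oscillation of the energies on self-similar sets}

\subsection{The law of the distance}

We consider the following self-similar sets $K$, made of $N$ copies of ratio $1/L$:
\begin{enumerate}
\item[(a)] the Vicsek set with its geodesic distance, $(L,N)=(3,5)$;
\item[(b)] the Sierpi\'nski gasket with its geodesic distance, $(L,N)=(2,3)$;
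\item[(c)] a set obtained by keeping $N\ge2$ of the $L^m$ subcubes of $[0,1]^m$ and iterating, where $L$ is a prime not dividing $N$, with the maximum norm.
\end{enumerate}
Case (c) includes the Sierpi\'nski carpet and the Menger sponge. In (a) and (b) we normalize the distance so that the corners of $K$ are at mutual distance $1$; for the Vicsek set this divides it by $2$. The uniform measure $\mu$ is Ahlfors regular. The $n$-cells have measure $N^{-n}$ and diameter at most $L^{-n}$, and they overlap in null sets.

\begin{lem}\label{singular}
There is a locally finite measure $\sigma$ on $\mathbb R$, singular with respect to the Lebesgue measure, such that for all $n$, all $n$-cells $P,P'$ and all Borel sets $U\subset(1,\infty)$,
\[
\mu\otimes\mu\big(\{(x,y)\in P\times P':L^nd(x,y)\in U\}\big)\le N^{-2n}\sigma(U).
\]
In case (a), $\sigma$ has no atoms.
\end{lem}

\begin{proof}
We may assume $P\ne P'$. Let $x,y$ be independent and uniform in $P$ and $P'$.

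In cases (a) and (b), self-similarity shows that the distance from a corner of $K$ to a uniform point has the law of $\sum_{k\ge1}\xi_kL^{-k}$. Here the $\xi_k$ are independent and uniform on the list $(0,1,2,2,2)$, respectively $(0,1,1)$. A geodesic from $x$ to $y$ passes through a corner $u$ of $P$ and then a corner $v$ of $P'$, and $L^nd(u,v)$ is an integer. So $L^nd(x,y)$ is congruent modulo $1$ to one of the at most $16$ variables $L^n(d(x,u)+d(v,y))$. In case (c), it equals one of the $2m$ variables $\pm L^n(x_j-y_j)$.

Modulo $1$, each of these variables has the law $\sigma'$ of a sum $\sum_{k\ge1}\zeta_kL^{-k}$, where the $\zeta_k$ are independent and uniform on a list of $N^2$ integers. Only finitely many lists occur. We take for $\sigma$ a multiple of the sum of the periodic lifts of these laws. In case (a) it has no atoms, because $\sum\xi_k3^{-k}$ has none.

It remains to see that $\sigma'$ is singular. It is invariant and ergodic under $t\mapsto Lt$ modulo $1$, being a factor of a Bernoulli shift. So it is singular unless it is the Lebesgue measure. Its first Fourier coefficient is
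\[
\prod_{k\ge1}\mathbb E\,e^{2\pi i\zeta_1/L^k},
\]
and the factors are $1+O(L^{-k})$. If the $k$-th factor vanished, the cyclotomic polynomial of order $L^k$ would divide the integer Laurent polynomial $N^2\,\mathbb E\,z^{\zeta_1}$. Evaluating at $z=1$ would give $L\mid N^2$, which is false. Hence the product is not zero, and $\sigma'$ is not the Lebesgue measure.
\end{proof}

\subsection{The Vicsek set}

\begin{proof}[Proof of Theorem \ref{vicsek}]
We return to the normalization in which $n$-cables have length $3^{-n}$, and we take $J_r(f)=r^{-p\alpha_p}E_p(f,r)$. Let $e_0$ be a $0$-cable and $j(r)=J_r(\pi_{e_0})$. By symmetry $j$ does not depend on $e_0$.

Let $e$ be an $n$-cable of the $n$-cell $P$, and let $x$ be at distance more than $r$ from the corners of $P$. If $x\notin P$, then $\pi_e$ is constant on $B(x,r)$. If $x\in P$, then $B(x,r)$ is the scaled copy of a ball of $K$ of radius $3^nr$. By Corollary \ref{upper}, the points within distance $r$ of the corners contribute $O(r)$, both before and after scaling. Since $3^{p\alpha_p}=5\cdot3^{p-1}$, we get
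\begin{equation}\label{scale}
J_r(\pi_e)=3^{-n}j(3^nr)+O(r).
\end{equation}
The cable $e_0$ is the union of three $1$-cables $e_1,e_2,e_3$. If $[x,y]$ avoids their two junction points, then
\[
|\pi_{e_0}(x)-\pi_{e_0}(y)|^p=\sum_{i=1}^3|\pi_{e_i}(x)-\pi_{e_i}(y)|^p.
\]
Corollary \ref{upper} and \eqref{scale} therefore give $j(r)=j(3r)+O(r)$. It follows that
\[
\Theta_p(r)=\lim_{n\to\infty}j(3^{-n}r)
\]
exists, satisfies $\Theta_p(3r)=\Theta_p(r)$, and that $j(r)=\Theta_p(r)+O(r)$. It is bounded by Corollary \ref{upper} and positive by Lemma \ref{lower}. Now \eqref{scale} reads $J_r(\pi_e)=\Theta_p(r)\nu(e)+O(r)$ for every cable, and Corollary \ref{test} gives the asymptotic formula.

We turn to the regularity of $\Theta_p$. Let $1<t<t'\le4$, $r=2\cdot3^{-n}t$ and $r'=2\cdot3^{-n}t'$. Since $\pi_{e_0}$ is $1$-Lipschitz, the averages of $|\pi_{e_0}(\cdot)-\pi_{e_0}(x)|^p$ over $B(x,r)$ and over $B(x,r')$ differ by at most
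\[
(r')^p\,\frac{\mu(B(x,r')\setminus B(x,r))}{\mu(B(x,r'))}.
\]
Both averages vanish unless $x\in B(e_0,r')$, and this set meets $O(3^n)$ cells of level $n$. Integrating and using Lemma \ref{singular},
\[
|E_p(\pi_{e_0},r')-E_p(\pi_{e_0},r)|\le C\,3^n\,3^{-np}\,5^n\,5^{-2n}\sigma((t,t'])=C\,3^{-np\alpha_p}\sigma((t,t']).
\]
Multiply by $3^{np\alpha_p}$ and let $n\to\infty$. The function $H(r)=r^{p\alpha_p}\Theta_p(r)$ then satisfies
\[
|H(2t')-H(2t)|\le C\sigma((t,t']).
\]
As $\sigma$ is singular and has no atoms, $H$ is continuous and $H'=0$ almost everywhere on $(2,8)$. The same holds on $(0,\infty)$ by periodicity of $\Theta_p$. Finally, $\cE_p(f)>0$ for non-constant $f$ by Lemma \ref{upper gradient}.
\end{proof}

\subsection{The gasket and the carpet}

The oscillation can be proved without any description of the Sobolev space, and at every exponent.

\begin{thm}\label{osc}
Let $K$ be as in (a), (b) or (c), let $1\le p<\infty$ and $\beta>0$. There is $\delta>0$ such that for every $f\in L^p(K,\mu)$,
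\[
\liminf_{r\to0}r^{-\beta}E_p(f,r)\le(1-\delta)\limsup_{r\to0}r^{-\beta}E_p(f,r).
\]
In particular $r^{-\beta}E_p(f,r)$ never has a finite positive limit.
\end{thm}

\begin{proof}
Let $\underline c$ and $\overline c$ be the lower and upper limits. We may assume $\overline c<\infty$. Fix $M>\overline c$ and let $n$ be large. The constants below do not depend on $f$, $M$ or $n$.

We first gain some integrability. Let $f_k$ be the function equal on each $k$-cell to the average of $f$, and let $g_k=f_{k+1}-f_k$. Jensen's inequality gives $\|f-f_k\|_p^p\le CE_p(f,L^{-k})$, so $\|g_k\|_p^p\le CML^{-k\beta}$ for $k\ge n$. Choose $q>p$ with
\[
\lambda:=N^{1/p-1/q}<L^{\beta/p}.
\]
On an $n$-cell $P$, the function $g_k$ is constant on each of $N^{k+1-n}$ subcells of equal measure. Hence
\[
\Big(\fint_P|g_k|^q\Big)^{1/q}\le\lambda^{k+1-n}\Big(\fint_P|g_k|^p\Big)^{1/p}.
\]
Summing over $k\ge n$ and using Minkowski's inequality,
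\[
N^{-n}\sum_P\Big(\fint_P|f-f_n|^q\Big)^{p/q}\le\Big(\sum_{k\ge n}\lambda^{k+1-n}\|g_k\|_p\Big)^p\le CML^{-n\beta}.
\]
Write $P\sim P'$ for $n$-cells at distance at most $2L^{-n}$; each cell has boundedly many such neighbors. By Jensen's inequality,
\[
N^{-n}\sum_{P\sim P'}\Big|\fint_Pf-\fint_{P'}f\Big|^p\le CE_p(f,4L^{-n}).
\]
Combining the last two estimates,
\[
N^{-n}\sum_{P\sim P'}\Big(\fint_P\fint_{P'}|f(x)-f(y)|^q\Big)^{p/q}\le CML^{-n\beta}.
\]
By H\"older's inequality and Lemma \ref{singular}, for every Borel set $U\subset(1,2]$,
\begin{equation}\label{ui}
N^n\iint_{L^nd(x,y)\in U}|f(x)-f(y)|^p\,d\mu\,d\mu\le CML^{-n\beta}\sigma(U)^{1-p/q}.
\end{equation}

Since $\mu(B(x,r))$ is non-decreasing in $r$, we have for $1\le a<b\le2$
\[
E_p(f,bL^{-n})-E_p(f,aL^{-n})\le CN^n\iint_{a<L^nd(x,y)\le b}|f(x)-f(y)|^p\,d\mu\,d\mu .
\]
Let $U$ be a finite disjoint union of intervals $(a_i,b_i]\subset(1,2]$. Sum over $i$, use \eqref{ui}, and let $n\to\infty$ and then $M\to\overline c$. This gives
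\[
\underline c\sum_ib_i^\beta-\overline c\sum_ia_i^\beta\le C\,\overline c\,\sigma(U)^{1-p/q}.
\]
As $\sigma$ is singular, we can choose $U$ of Lebesgue measure at least $1/2$ with $\sigma(U)$ as small as we like. The first property gives $\sum_i(b_i^\beta-a_i^\beta)\ge c_\beta$, for a constant $c_\beta>0$ depending only on $\beta$. We fix $U$, independently of $f$, so that $C\sigma(U)^{1-p/q}\le c_\beta/2$. Then
\[
(\overline c-\underline c)\sum_ib_i^\beta\ge\overline c\,c_\beta/2,
\]
which proves the theorem.
\end{proof}

\begin{remark}
Let $p>1$ and let $\beta$ be the critical exponent of the gasket or of the carpet, that is, the largest one for which $\sup_rr^{-\beta}E_p(f,r)$ is finite for some non-constant $f$. By \cite[Theorem 6.6]{Bau} and \cite[Theorem 1.4]{MS}, this supremum is at most $C\liminf_{r\to0}r^{-\beta}E_p(f,r)$ whenever it is finite. The estimate is stable under bi-Lipschitz changes of distance. Hence, for the distances in (b) and (c), the Korevaar-Schoen limit exists for no non-constant Sobolev function.
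\end{remark}

\section{Further examples and sharpness}

\subsection{The Brownian continuum random tree}

Let $(\cT,d,\mu)$ be the real tree coded by a normalized Brownian excursion, with its mass measure \cite{Al}. It is almost surely not doubling \cite{Tr}.

\begin{thm}\label{crt}
For $1<p<\infty$ there is a deterministic constant $c_p\in(0,\infty)$ such that, almost surely, for every $f\in C(\cT)$,
\[
\lim_{r\to0}r^{1-p}\iint_{d(x,y)\le r}\frac{|f(x)-f(y)|^p}{\mu(B(x,10r))^2}\,d\mu(x)\,d\mu(y)=c_p\,\cE_p(f).
\]
\end{thm}

\begin{proof}
The expression on the left is $J_r(f)$ with $A=1$. The statement is unchanged when $d$ and $\mu$ are multiplied by constants, so we may work under the It\^o excursion measure $\mathbf n$. The segments from the root to a sequence of independent $\mu$-random points form a skeleton. By Bismut's decomposition (\cite[Chapter XII]{RY}, \cite{DL}), given the length of such a segment, the subtrees grafted on it form a Poisson process whose intensity is a constant multiple of $dt\otimes\mathbf n$.

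Let $\cT_\infty$ be the tree obtained by grafting such a Poisson process on the whole real line. It is enough to show that in $\cT_\infty$, almost surely, for every compact interval $I\subset\mathbb R$ with rational endpoints,
\begin{equation}\label{lln}
\limsup_{r\to0}\fint_I\theta_r^{2/(p-1)}d\nu\le D,\qquad\lim_{r\to0}J_r(\pi_I)=c_p\,\nu(I),
\end{equation}
with deterministic constants. Indeed, both properties only involve a small neighborhood of $I$, so they transfer to $\cT$. The first gives \eqref{D}, and then Theorem \ref{carac} shows that $c_p>0$ and that $J_r(f)\to\infty$ when $\cE_p(f)=\infty$. The second and Corollary \ref{test} handle $f\in W^{1,p}(\cT)$.

We use three standard facts about $\cT_\infty$.
\begin{itemize}
\item Its law is invariant under translations of the line and under $(d,\mu)\mapsto(ad,a^2\mu)$.
\item All spheres are $\mu$-null, because Brownian excursions spend zero time at each level.
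\item The Laplace transform of $\mu(B(0,1))$ is $(\cosh\sqrt{2\lambda})^{-4}$ for the standard normalization. In particular $\mu(B(0,1))$ has finite moments of all positive and negative orders.
\end{itemize}

Suppose that $Y_r$ is a stationary random measure on $\mathbb R$, that $Y_r([t,t+r])$ only depends on the subtrees grafted within distance $Cr$ of $t$, and that $Y_r([0,r])/r$ has finite variance and a law independent of $r$. Then $\operatorname{Var}Y_r(I)=O(r)$. By Chebyshev's inequality and the Borel-Cantelli lemma, along any geometric sequence $r\to0$,
\begin{equation}\label{bc}
Y_r(I)\to\nu(I)\,\mathbb E\,Y_1([0,1])\quad\text{almost surely}.
\end{equation}

Apply this along $r=2^{-n}$ to the measure with density
\[
t\mapsto\big(\mu(B(t,11r))/\mu(B(t,r/8))\big)^{2/(p-1)}.
\]
This density dominates $\theta_s^{2/(p-1)}$ for $r/2\le s\le r$, which proves the first part of \eqref{lln}.

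For the second part, let $\pi$ be the projection onto the line and, for $1/2\le u\le2$, let
\[
Y_{r,u}(I)=r^{1-p}\iint_{\pi(x)\in I,\ d(x,y)\le r}\frac{|\pi(x)-\pi(y)|^p}{\mu(B(x,10ur))^2}\,d\mu(x)\,d\mu(y).
\]
If $\pi(x)\ne\pi(y)$, then $x$ is within distance $r$ of the line. So only points $x\in B(t,2r)$ contribute to $Y_{r,u}([t,t+r])$, and as in \eqref{U} this quantity is at most $r$. Thus \eqref{bc} applies. The same bound gives $J_r(\pi_I)=Y_{r,1}(I)+O(r)$.

The mean $c(u)=\mathbb E\,Y_{1,u}([0,1])$ is continuous in $u$, by dominated convergence and because spheres are null. For $1/2<q<1$ and $qr\le s\le r$, monotonicity of the integrand gives
\[
q^{p-1}Y_{qr,1/q}(I)\le Y_{s,1}(I)\le q^{1-p}Y_{r,q}(I).
\]
Use \eqref{bc} along $r=q^n$, and then let $q\to1$ through the rationals. We obtain \eqref{lln} with $c_p=c(1)$.
\end{proof}

\subsection{Spaces with loops at every scale}

The following spaces are not local trees, and yet $W^{1,p}$ separates their points.

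\begin{example}
Divide a square into $17^2$ squares indexed by $\{-8,\dots,8\}^2$. Keep those with $|i|=|j|$, together with $(5,3)$, $(6,2)$, $(7,3)$, $(8,2)$, $(7,1)$ and their images under the symmetries of the square. The kept squares form a cross with eight loops, each tied to the cross by a single point. Iteration produces a nested fractal, which is Ahlfors regular for its geodesic distance and has loops in every ball. The diagonals of the cells form a skeleton.

Collapsing the side branches at every level retracts each cell onto its two diagonals, by a map which is locally constant off them. Composing these retractions with piecewise affine functions shows that $W^{1,p}$ is dense in the continuous functions.
\end{example}

\begin{example}
Let $0<\varepsilon<1$. Join each dyadic cube of generation $n$ in $[0,1]^k$ to its children, and to the cubes of generation $n$ that it touches, by cables of length $2^{-\varepsilon n}$. The completion $X$ of this graph is a uniformized hyperbolic filling, as in \cite{BBS}. It is compact, geodesic and doubling, and the added boundary is homeomorphic to $[0,1]^k$.

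Evaluate a Lipschitz function on $[0,1]^k$ at the centers of the cubes and interpolate linearly on the cables. The resulting function has energy at most $C\sum_n2^{n(k-p+\varepsilon(p-1))}$. So if $p>k$ and $\varepsilon$ is small, $W^{1,p}(X)$ separates the points of the boundary, and hence those of $X$.
\end{example}

\subsection{Sharpness of the assumptions}

\begin{example}\label{atoms}
Condition \eqref{D} cannot be dropped from Theorem \ref{carac}, even on $X=[0,1]$. Let $(q_n)$ enumerate the rationals of $X$, let $\mu=\sum_n2^{-n^2}\delta_{q_n}$, and take $A=1$. For $f\in W^{1,p}(X)$, the proof of Corollary \ref{upper} gives
\[
J_r(f)\le\int_0^1|f'(z)|^p\,\frac{\mu\otimes\mu(\{(x,y)\in B(z,2r)^2:x\ne y\})}{\mu(B(z,2r))^2}\,dz .
\]
For irrational $z$, the proportion of $\mu(B(z,2r))$ carried by its heaviest atom tends to $1$. Hence $J_r(f)\to0$ for every $f\in W^{1,p}(X)$.
\end{example}

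On an Ahlfors regular geodesic space, $r^{-\beta}E_p(f,r)$ is unbounded for every non-constant $f$ when $\beta>p\alpha_p$, by Lemma \ref{lower}. The next result shows that for $\beta<p\alpha_p$ the traces on cables are no longer Sobolev functions. We write $[f]_\beta^p=\sup_{r>0}r^{-\beta}E_p(f,r)$.

\begin{prop}\label{sharp}
Let $X$ be compact and geodesic, $\mu$ be $d_h$-Ahlfors regular, $1<p<\infty$ and $0<\beta<p\alpha_p$. Assume that for every $x$ and every small $\rho$ there is a continuous $\eta:X\to[0,1]$ with $\eta(x)=1$, $\eta=0$ off $B(x,\rho)$ and $[\eta]_\beta^p\le C\rho^{d_h-\beta}$. Then for every non-degenerate geodesic $\gamma$ there is $f\in C(X)$ with $[f]_\beta<\infty$ and with unbounded variation along $\gamma$.
\end{prop}

\begin{proof}
As $\beta<p-1+d_h$, there is $s\in(0,1)$ with $sp\ge1+\beta-d_h$. Let $u_\rho=\rho^s\sum_j\eta_j$, where the $\eta_j$ are the cutoff functions centered at the points $\gamma(4j\rho)$. For each pair $(x,y)$, at most two of the differences $\eta_j(x)-\eta_j(y)$ are non-zero. Hence
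\[
[u_\rho]_\beta^p\le C\rho^{sp-1+d_h-\beta}\le C .
\]
The variation of $u_\rho$ along $\gamma$ is at least $c\rho^{s-1}$, which tends to infinity. The continuous functions with $[f]_\beta<\infty$ form a Banach space for the norm $\|f\|_\infty+[f]_\beta$, and the variation along $\gamma$ is a lower semicontinuous seminorm on it. By the uniform boundedness principle it cannot be finite everywhere.
\end{proof}

\begin{remark}
On the Sierpi\'nski gasket and carpet, the space $W^{1,p}$ defined through the length measure contains only constants. Indeed, cut a side $S$ of a cell into sides of $n$-cells, and replace each of them by the other sides of its $n$-cell. The new path has length at most $3\nu(S)$, meets $S$ in a finite set, and converges to $S$ as $n\to\infty$. By Lemma \ref{upper gradient} and H\"older's inequality, every $f\in W^{1,p}$ takes the same value at both ends of $S$.

Their critical exponents are therefore smaller than $p\alpha_p$. On the carpet, the cutoff functions of Proposition \ref{sharp} exist at the critical exponent by \cite[Theorems 1.4 and 1.5]{MS}, so the characterization by cables has no analogue there.
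\end{remark}

\end{document}
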